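\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\Oo}{{\mathcal O}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Pfaffians and seminatural bundles]{Seminatural bundles with $c_2=10$
on a quintic surface: irreducibility by way of Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mestrano and Simpson: on a very general
quintic surface, the stable bundles of rank two, degree one and $c_2=10$ with
seminatural cohomology form an irreducible moduli space. These bundles are
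parametrized by a fiber of a Pfaffian map between two vector spaces. A
$\cc^{\ast}$-action reduces the irreducibility of the general fiber to a
calculation, done by hand, with one matrix whose Pfaffian is $x^5-y^5$.
\end{abstract}

\maketitle

Let $X\subset\pp^3$ be a very general complex quintic surface, and let
$M_X(2,1,c_2)$ be the moduli space of stable rank two bundles on $X$ with
determinant $\Oo_X(1)$ and second Chern class $c_2$. Its irreducibility was
proved by Nijsse \cite{Nijsse} for $c_2\geq 16$, and by Mestrano and Simpson
first for $4\leq c_2\leq 9$ \cite{MS1} and finally for all $c_2\geq 4$
\cite{MS3}.

The last of these papers relies on a separate result about $c_2=10$. A bundle
$E$ has {\em seminatural cohomology} if no twist $E(n)$ has more than one
nonzero cohomology group. Such bundles form an open subset
$M^{sn}_X(2,1,10)$ of the moduli space. Our purpose is to give a new proof of
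the following, which is the main theorem of \cite{MS2}.

\begin{theorem}[Mestrano--Simpson]
\label{main}
For a very general quintic surface $X$, the space $M^{sn}_X(2,1,10)$ is
nonempty and irreducible.
\end{theorem}

The proof in \cite{MS2}, the only earlier one known to us, goes through the
length $20$ zero schemes of sections of $E(1)$. It requires a study of the base
loci of $E(1)$, a case analysis of intersections of two cubics, and the
dimension estimates of \cite{MS1}. These give irreducibility when $X$ is
allowed to vary. A monodromy argument along the singular locus of the moduli
space then gives it for a fixed $X$.

Here we start from the fact that these bundles have no intermediate
cohomology. By a general structure theorem, for which we refer to Beauville
\cite{Beauville}, they are cokernels of skew-symmetric matrices. All the
matrices can be placed in a single vector space $V$, so what has to be shown
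is that the Pfaffian map from $V$ to the space of quintics has irreducible
general fiber. Scaling two of the four variables contracts all quintics onto
the binary ones. We show that it is therefore enough to find a section of the
Pfaffian map over the binary quintics, together with one matrix lying over a
binary quintic at which the differential is surjective. Both are written down
explicitly. Nothing from \cite{MS1,MS2,MS3} is used.

{\em Remark on the origin of the ingredients:}
The Pfaffian point of view is well established. Rank two bundles without
intermediate cohomology on a general quintic surface were classified by
Chiantini and Faenzi \cite{CF}, and we claim no novelty for the existence of
our bundles or for their resolutions. Testing the differential of the Pfaffian
at one matrix is Adler's method for proving dominance \cite[Appendix V]{AR},
used with a computer by Beauville and Schreyer \cite{Beauville}. The quadrics
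in our matrix are the components of a cyclic vector field of the kind
introduced by Jouanolou \cite{Jouanolou}. The argument of Section
\ref{criterion} is a graded form of the usual Stein factorization approach to
connectedness of fibers; compare \cite{Knop} for moment maps. The contribution
of this note is to make Adler's test prove irreducibility, by carrying it out
over a binary quintic.

\section{Notations}
\label{notations}

We work over $\cc$, and irreducible spaces are understood to be nonempty. Put
$S=\cc[x,y,z,w]$, let $S_d$ be the space of forms of degree $d$, and write
$\Oo$ for $\Oo_{\pp^3}$. The surface $X\subset\pp^3$ is a smooth quintic, with
equation $F\in S_5$, such that $\Pic(X)$ is generated by $\Oo_X(1)$. A very
general quintic has this property by the Noether--Lefschetz theorem.

We have $K_X=\Oo_X(1)$ and $\chi(\Oo_X)=5$. For a bundle $E$ of rank $r$ and
degree $d$, meaning that $\det E=\Oo_X(d)$, Riemann--Roch gives
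$$
\chi(E(n))=\tfrac{5r}{2}\,n^2+5\bigl(d-\tfrac r2\bigr)n
+5r+\tfrac52\,d(d-1)-c_2(E).
$$
Hence $(r,d,c_2)=(2,1,10)$ if and only if
\begin{equation}
\label{hilbert}
\chi(E(n))=5n^2\quad\mbox{for all } n.
\end{equation}
In that case $E^{\ast}\otimes K_X\cong E$, so Serre duality reads
$h^i(E(n))=h^{2-i}(E(-n))$.

Let $V$ be the vector space of skew-symmetric $10\times 10$ matrices
$$
M=\begin{pmatrix} Q & L\\ -L^t & C\end{pmatrix},
$$
where the $5\times 5$ blocks $Q$, $L$, $C$ have entries in $S_2$, $S_1$, $S_0$
respectively. The Pfaffian is a polynomial map $\Pf:V\rightarrow S_5$, and
$\Pf(\lambda M)=\lambda^5\Pf(M)$ for $\lambda\in\cc$.

We quote one result on resolutions. It is a general fact of homological
algebra, valid on hypersurfaces of any degree, which we state in the case at
hand.

\begin{proposition}[{\cite[Proposition 1.2, Theorem B, Corollary 2.4]{Beauville}}]
\label{skew}
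Let $E$ be a rank two bundle on $X$ with $\det E=\Oo_X(1)$ and $H^1(E(n))=0$
for all $n$. Then $\Gamma_{\ast}(E)=\bigoplus_n H^0(E(n))$ is a
Cohen--Macaulay $S$-module of dimension three. If $a_1,\ldots,a_m$ are the
degrees of its minimal generators, there is an exact sequence
$$
0\rightarrow\bigoplus_{i=1}^m\Oo(a_i-4)\stackrel{N}{\longrightarrow}
\bigoplus_{i=1}^m\Oo(-a_i)\rightarrow E\rightarrow 0
$$
in which $N$ is skew-symmetric and $\Pf(N)$ is a nonzero scalar multiple
of $F$.
\end{proposition}

\section{Seminatural bundles as cokernels}
\label{cokernels}

In this section we parametrize $M^{sn}_X(2,1,10)$ by the fiber $\Pf^{-1}(F)$.

\begin{lemma}
\label{acm}
A bundle $E$ satisfying \eqref{hilbert} belongs to $M^{sn}_X(2,1,10)$ if and
only if $H^0(E)=0$ and $H^1(E(n))=0$ for all $n$. In that case
$h^0(E(n))=5n^2$ for $n\geq 0$.
\end{lemma}
\begin{proof}
If the cohomology is seminatural, then $\chi(E(n))\geq 0$ forces
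$H^1(E(n))=0$, and $\chi(E)=0$ forces $H^0(E)=0$. Conversely, assume these
vanishings. Then $H^0(E(n))=0$ for $n\leq 0$, and by duality $H^2(E(n))=0$ for
$n\geq 0$. So the cohomology is seminatural and $h^0(E(n))$ is as stated.
Finally $E$ is stable, because an invertible subsheaf $\Oo_X(a)\subset E$ must
have $a<0$.
\end{proof}

\begin{proposition}
\label{parametrize}
There is a surjective morphism $\Pf^{-1}(F)\rightarrow M^{sn}_X(2,1,10)$.
\end{proposition}
\begin{proof}
Suppose $M\in V$ has Pfaffian $F$. Since $\det M=F^2\neq 0$, it defines an
exact sequence
\begin{equation}
\label{resolution}
0\rightarrow\Oo(-3)^5\oplus\Oo(-2)^5\stackrel{M}{\longrightarrow}
\Oo(-1)^5\oplus\Oo(-2)^5\rightarrow E_M\rightarrow 0.
\end{equation}
The matrix $M'$ of signed submaximal Pfaffians satisfies $MM'=F\cdot I$, so
$E_M$ is an $\Oo_X$-module. By the Auslander--Buchsbaum formula it has depth
two at each closed point of its support. As $X$ is smooth, it is a vector
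bundle on $X$. From \eqref{resolution} we read off $H^0(E_M)=0$,
$H^1(E_M(n))=0$ for all $n$, and
$$
\chi(E_M(n))=5\binom{n+2}{3}-5\binom{n}{3}=5n^2.
$$
Thus $E_M\in M^{sn}_X(2,1,10)$ by Lemma \ref{acm}. The universal matrix on
$\Pf^{-1}(F)\times\pp^3$ is injective on each $\{M\}\times\pp^3$, so its
cokernel is flat over $\Pf^{-1}(F)$. Hence $M\mapsto E_M$ is a morphism.

Now take any $E\in M^{sn}_X(2,1,10)$. By Lemma \ref{acm}, Proposition
\ref{skew} applies, and the Cohen--Macaulay module $\Gamma_{\ast}(E)$ has
Hilbert series
$$
\sum_{n\geq 1}5n^2t^n=\frac{5t+5t^2}{(1-t)^3}.
$$
Its quotient by a regular sequence of three linear forms has Hilbert series
$5t+5t^2$. So its minimal generators consist of five elements of degree $1$
and $k\leq 5$ elements of degree $2$, and $E$ is the cokernel of a
skew-symmetric matrix
$$
N:\Oo(-3)^5\oplus\Oo(-2)^k\rightarrow\Oo(-1)^5\oplus\Oo(-2)^k.
$$
Since $\det N\neq 0$, the size $5+k$ is even, and then so is $5-k$. Let
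$M\in V$ be the direct sum of $N$ and an invertible constant skew-symmetric
matrix of size $5-k$. Its cokernel is still $E$, and after multiplying $M$ by
a nonzero scalar we have $\Pf(M)=F$.
\end{proof}

\section{A criterion for irreducible fibers}
\label{criterion}

In this section $V$ may be any finite-dimensional vector space.

\begin{proposition}
\label{fibers}
Let $\cc^{\ast}$ act linearly, with nonnegative weights, on finite-dimensional
vector spaces $V$ and $W$. Let $W_0\subset W$ be the fixed subspace and let
$f:V\rightarrow W$ be an equivariant polynomial map. Suppose that
\begin{itemize}
\item[(a)] there is a morphism $\sigma:W_0\rightarrow V$ such that
$f\circ\sigma$ is the inclusion of $W_0$;
\item[(b)] there is a point $v\in V$ such that $f(v)\in W_0$ and $df_v$ is
surjective.
\end{itemize}
Then the fibers of $f$ over a dense open subset of $W$ are irreducible.
\end{proposition}

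Note that $v$ itself is not required to be a fixed point.

\begin{proof}
By (b), $f$ is dominant, so $A=\cc[W]$ is a subring of $\cc[V]$. The actions
give compatible nonnegative gradings on these rings, and restriction to $W_0$
identifies $A_0$ with $\cc[W_0]$.

Let $K$ be the algebraic closure of $\cc(W)$ in $\cc(V)$, a finite extension
of $\cc(W)$. It suffices to prove $K=\cc(W)$. Indeed, the generic fiber of $f$
is then geometrically irreducible, and this property extends to the fibers
over a dense open set \cite[4.5.9, 9.7.7]{EGA}.

Let $R$ be the integral closure of $A$ in $K$. Since $\cc[V]$ is normal, $R$
is also the integral closure of $A$ in $\cc[V]$. It is therefore stable under
$\cc^{\ast}$, that is, a graded subring. With $Z=\Spec R$ we obtain an
equivariant factorization of $f$,
$$
V\longrightarrow Z\stackrel{g}{\longrightarrow}W,
$$
where $Z$ is normal and irreducible, and $g$ is finite and surjective of
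degree $[K:\cc(W)]$.

First, $R_0=A_0$. The domain $R_0$ is integral over $A_0$, as one sees by
taking the degree zero part of an equation of integral dependence. So every
nonzero ideal of $R_0$ contains a nonzero element of $A_0$. By (a), the
homomorphism $\sigma^{\ast}:R_0\rightarrow\cc[W_0]$ is bijective on $A_0$. It
is therefore injective on $R_0$, which forces $R_0=A_0$.

Next, the set $g^{-1}(f(v))$ is a single point. It is finite and stable under
the connected group $\cc^{\ast}$, so it consists of fixed points. Homogeneous
elements of $R$ of positive degree therefore vanish on it. Those of degree
zero come from $W$, so they are constant on it. But $R$ separates the points
of $Z$.

Finally, we show that $g$ has degree one. Take an affine subspace of $V$
through $v$ whose direction is complementary to $\ker df_v$. By (b), it
contains a Zariski open neighborhood $T$ of $v$ such that $f:T\rightarrow W$
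is \'etale. Then $Z_T=Z\times_WT$ is \'etale over $Z$, hence normal and of
pure dimension $\dim T$. Its irreducible components are disjoint by normality,
and each of them, being finite over $T$, maps onto $T$. Only one point of
$Z_T$ lies over $v$, so there is only one component. Now the map
$T\subset V\rightarrow Z$ gives a section of $Z_T\rightarrow T$. This is a
closed immersion of $T$ into an integral variety of the same dimension, hence
an isomorphism. Since $T$ dominates $W$, it follows that $g$ has degree one.
\end{proof}

\section{Five planes through a line}
\label{fiveplanes}

We go back to the space $V$ of Section \ref{notations}, and take $W=S_5$ and
$f=\Pf$. Let $t\in\cc^{\ast}$ act on forms, and on the entries of matrices, by
the substitution
$$
(x,y,z,w)\mapsto(x,y,tz,tw).
$$
The weights are nonnegative, $\Pf$ is equivariant, and $W_0$ is the space of
quintics in $x,y$ alone. Conditions (a) and (b) will be checked on the same
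family of matrices.

Given quadrics $b=(b_{ij})_{1\leq i<j\leq 4}$ and $q=(q_1,\ldots,q_4)$, let
$M(b,q)\in V$ be the direct sum of
$$
\begin{pmatrix}
0 & b_{34} & -b_{24} & b_{23} & q_1 & x\\
-b_{34} & 0 & b_{14} & -b_{13} & q_2 & y\\
b_{24} & -b_{14} & 0 & b_{12} & q_3 & z\\
-b_{23} & b_{13} & -b_{12} & 0 & q_4 & w\\
-q_1 & -q_2 & -q_3 & -q_4 & 0 & 0\\
-x & -y & -z & -w & 0 & 0
\end{pmatrix}
$$
and a fixed constant skew-symmetric $4\times 4$ matrix of Pfaffian $1$.
Expanding gives
\begin{equation}
\label{bilinear}
\Pf M(b,q)=\sum_{i<j}b_{ij}m_{ij},
\end{equation}
where $m_{ij}=\ell_iq_j-\ell_jq_i$ and $(\ell_1,\ldots,\ell_4)=(x,y,z,w)$.
This expression is bilinear in $b$ and $q$. For
$q^{\circ}=(w^2,z^2,x^2,y^2)$ we find
\begin{equation}
\label{minors}
\begin{gathered}
m_{13}=x^3-zw^2,\qquad m_{24}=y^3-z^2w,\qquad m_{34}=y^2z-x^2w,\\
m_{14}=xy^2-w^3,\qquad m_{23}=x^2y-z^3.
\end{gathered}
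\end{equation}

\begin{lemma}
\label{section}
The map $\Pf$ has a section over $W_0$.
\end{lemma}
\begin{proof}
A quintic $G\in W_0$ can be written uniquely as $b_{13}x^3+b_{24}y^3$, where
$b_{13}$ and $b_{24}$ are quadrics in $x,y$ depending linearly on $G$. Take
the other $b_{ij}$ to be zero, and let $\sigma(G)$ be the matrix obtained by
setting $z=w=0$ in $M(b,q^{\circ})$. By \eqref{bilinear} and \eqref{minors},
its Pfaffian is $G$.
\end{proof}

\begin{lemma}
\label{smoothpoint}
Let $b^{\circ}$ be given by $b_{13}=x^2$, $b_{24}=-y^2$, $b_{34}=-zw$, the
other $b_{ij}$ being zero. Then $v=M(b^{\circ},q^{\circ})$ has Pfaffian
$x^5-y^5$, and the differential of $\Pf$ at $v$ is surjective.
\end{lemma}
\begin{proof}
By \eqref{bilinear},
\begin{equation}
\label{qcoefficients}
\Pf M(b^{\circ},q)=-x^2z\,q_1+y^2w\,q_2+(x^3+zw^2)\,q_3-(y^3+z^2w)\,q_4,
\end{equation}
which equals $x^5-y^5$ for $q=q^{\circ}$.

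Let $J\subset S$ be the ideal generated by the five cubics \eqref{minors} and
the four cubic coefficients in \eqref{qcoefficients}. Varying $b$ and $q$
separately, we see that the image of the differential contains the product of
each of these cubics with any quadric. So it is enough to show that
$S_5\subset J$. In $S/J$ we have the relations
$$
x^3=y^3=x^2z=y^2w=z^2w=zw^2=0,
$$
$$
x^2w=y^2z,\qquad z^3=x^2y,\qquad w^3=xy^2,
$$
and this list is invariant under the simultaneous exchange
$x\leftrightarrow y$, $z\leftrightarrow w$.

Consider a monomial $x^2\mu$ of degree five. It vanishes in $S/J$ if $x$ or
$z$ divides $\mu$, or if $\mu$ is $y^3$ or $y^2w$. In the two remaining cases
$w^2$ divides $\mu$, and $x^2w^2=y^2zw=0$. Thus all monomials of degree five
divisible by $x^2$ vanish, and by symmetry so do those divisible by $y^2$. By
the last two relations, so do those divisible by $z^3$ or $w^3$. In any other
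monomial of degree five, the exponents of $z$ and $w$ are at most two and add
up to at least three. Such a monomial is divisible by $z^2w$ or $zw^2$, so it
vanishes too.
\end{proof}

\begin{corollary}
\label{generalfiber}
There is a dense open subset $U\subset S_5$ such that $\Pf^{-1}(F)$ is
irreducible for every $F\in U$.
\end{corollary}
\begin{proof}
Lemmas \ref{section} and \ref{smoothpoint} give conditions (a) and (b) of
Proposition \ref{fibers}.
\end{proof}

\section{Bundles on the very general quintic}
\label{conclusion}

We can now prove Theorem \ref{main}. A very general quintic $X$ is smooth, has
Picard group generated by $\Oo_X(1)$, and has an equation $F$ in the open set
$U$ of Corollary \ref{generalfiber}. By Proposition \ref{parametrize},
$M^{sn}_X(2,1,10)$ is the image of the irreducible variety $\Pf^{-1}(F)$ under
a morphism. It is therefore nonempty and irreducible. \qed

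\section{Some remarks on the seminatural hypothesis}
\label{remarks}

Mestrano and Simpson work under the conditions $h^0(E)=0$ and $h^0(E(1))=5$,
which they show to imply seminatural cohomology \cite[Section 3]{MS2}. This
can also be seen by regularity. By duality and \eqref{hilbert}, the two
conditions give $H^1(E)=H^2(E)=0$ and $H^1(E(1))=0$. So $E$ is $2$-regular in
the sense of Castelnuovo--Mumford, and $H^1(E(n))=0$ for all $n\geq 1$.
Duality takes care of $n\leq -1$, and Lemma \ref{acm} applies.

Conjecture 0.1 of \cite{MS2}, that the whole of $M_X(2,1,10)$ is irreducible,
amounts to Theorem \ref{main} together with the density of the seminatural
locus. That density is proved in \cite{MS3} by deformation to the boundary. We
do not reprove it: a bundle with some $H^1(E(n))\neq 0$ has no resolution of
the form \eqref{resolution}.

\end{document}
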